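# Optimal One-Round User Scheduling in Massive Multi-User MIMO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study user scheduling in a MIMO broadcast channel whose users form groups with arbitrary channel covariance matrices. Suppose that each group has at least $n$ users per dimension of its covariance, and that on average $T$ users per spatial dimension may feed back their channels. We propose a threshold rule that, followed by dirty paper coding, loses a fraction $O(1/T+\log\log n/\log n)$ of the sum capacity. The bound is uniform in the number of antennas, the number of groups, the power and the covariances. We prove that no one-round scheduler has a better worst-case order, for any $n$ and $T$. For a fixed system with many users, we also determine the sum capacity and the best linear-precoding rate up to $o(1)$, and we attain the latter by zero-forcing.

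**Keywords:** User scheduling, massive MIMO, multi-user diversity, limited feedback, transmit correlation.

## I. Introduction

A base station (BS) with $M$ antennas attains the downlink sum capacity $R_{\rm DPC}$ by dirty paper coding (DPC), given the channel state information (CSI) of all $K$ users [2], [3]. Scheduling seeks nearly the same rate from the CSI of a few users.

For isotropic fading and fixed $M$, random beamforming [4] and semi-orthogonal user selection [5] both achieve the growth rate $M\log\log K$. Bayesteh and Khandani [6], [7] obtained a vanishing additive gap, and showed that feedback from $M\log\log\log K+\omega(1)$ users suffices for it. With correlated fading, the capacity is known up to $o(1)$ when all users share one covariance [8] and when the groups have orthogonal eigenspaces [9], [10]. For overlapping groups, Adhikary and Caire [9] obtained a gap of $O(1)$ under approximate block diagonalization (BD).

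Under the same condition, Lee and Sung [1, Theorem 2] proved that their scheme ReDOS-PBR achieves a rate whose ratio to $R_{\rm DPC}$ tends to one. That scheme selects users in cones around reference beams and then applies zero-forcing beamforming (ZFBF). Their theorem fixes $M$, the power and the covariances before letting $K$ grow. It therefore does not cover an array that grows with the population.

In this paper we remove the BD condition and the restriction to a fixed system.

1. Theorem 1 gives non-asymptotic multiplicative and additive guarantees for a threshold rule followed by DPC. The ratio to capacity tends to one whenever $n,T\to\infty$, however the other parameters vary. For isotropic fading, the condition on $n$ is just $K/M\to\infty$.
2. Theorem 2 shows that the worst-case relative loss of the best one-round scheduler is $\Theta(1/T+\log\log n/\log n)$ over the whole range of $n$ and $T$.
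3. Theorem 3 treats linear precoding in the regime of [1]. For arbitrary covariances, ZFBF on users chosen by scalar channel quality indicators (CQIs) comes within $o(1)$ of the best linear precoder with full CSI. The theorem also gives the exact limiting gap to DPC. This gap can be positive, and as a consequence Theorem 1 would be false with linear precoding.

Threshold feedback is standard [6], [7]. Thresholding a quadratic form in the inverse of a mean information matrix comes from the bounded design measures of Wynn and Fedorov; see [11]. Our normalization of the selected vectors is that of Tyler's scatter estimator [12]. Random rounding of log-determinant relaxations is used in experimental design, for example in [13].

*Notation and Organization:* Logarithms are natural. We write $x^+=\max\{x,0\}$, and apply this to Hermitian matrices through their eigenvalues. Section II gives the model and three lemmas. Section III presents the scheduler, and Section IV proves its optimality. Section V treats linear precoding, and Section VI concludes.

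## II. System Model and Preliminaries

There are $G$ groups of single-antenna users. Group $g$ has $K_g$ users and covariance $R_g=U_g\Lambda_gU_g^H$ of rank $r_g\ge1$. A user $k$ in group $g$ has channel
$$h_k=U_g\Lambda_g^{1/2}\eta_k,\qquad \eta_k\sim\mathcal{CN}(0,I_{r_g}),$$
independently of all other users. Each user knows its own channel, and the statistics are known to all. The noise has unit variance, and the BS has power $P$ in each fading block. We say that the system has *$n$ users per dimension* if $K_g\ge nr_g$ for every $g$.

Put $\beta=\operatorname{rank}\sum_gR_g$. For eigenspaces in general position this equals the value $\min\{M,\sum_g r_g\}$ used in [1], [9]. All channels lie in the range of $\sum_gR_g$, so we may take $M=\beta$.

By uplink-downlink duality [3], the sum capacity of a set $\mathcal A$ of users is
$$C(\mathcal A)=\max\Big\{\log\det\Big(I+\sum_{k\in\mathcal A}p_kh_kh_k^H\Big):\ p_k\ge0,\ \sum_kp_k\le P\Big\}.$$
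It is achieved by DPC using only the CSI of $\mathcal A$. Thus $R_{\rm DPC}=\mathbb E\,C(\{1,\dots,K\})$.

**Definition 1.** In a *one-round scheduler*, each user decides whether to report its CSI. The decision depends on that user's channel and possibly on random variables independent of all channels. The BS serves only the set $\mathcal A$ of reporting users, at rate $\mathbb E\,C(\mathcal A)$. The scheduler has *load $T$* if $\mathbb E|\mathcal A|\le T\beta$.

As in [7], feedback is measured by the number of users who send any. Our converse therefore also covers two-phase schemes such as ReDOS-PBR, with every user who sends a CQI counted as reporting.

**Lemma 1.** For every $Q\succ0$ and $\mu>0$,
$$C(\mathcal A)\le-\log\det Q+\operatorname{tr}Q-\beta+\mu P+\min\{P,1/\mu\}\sum_{k\in\mathcal A}(h_k^HQh_k-\mu)^+ .$$

*Proof.* With $X=I+\sum_{k\in\mathcal A}p_kh_kh_k^H$, we have
$$C(\mathcal A)\le\mu P+\max_{0\le p_k\le P}\Big[\log\det X-\mu\sum_kp_k\Big].$$
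At a maximizer, $p_k>0$ implies $h_k^HX^{-1}h_k\ge\mu$. Since $p_kh_k^HX^{-1}h_k\le1$, it follows that $p_k\le\min\{P,1/\mu\}$. Now use $\log\det X\le-\log\det Q+\operatorname{tr}(QX)-\beta$. ∎

**Lemma 2** (Lieb, Tropp). Let $H$ be a fixed Hermitian matrix, and let $\Pi_k$ be finitely many independent random orthogonal projections, possibly zero. For real $\theta$,
$$\mathbb E\operatorname{tr}\exp\Big(H+\theta\sum_k\Pi_k\Big)\le\operatorname{tr}\exp\Big(H+(e^\theta-1)\sum_k\mathbb E\Pi_k\Big).$$

*Proof.* For a random Hermitian $X$, $\mathbb E\operatorname{tr}\exp(H+X)\le\operatorname{tr}\exp(H+\log\mathbb Ee^X)$ [14, Corollary 3.4.2]. Apply this to each summand in turn. Then use
$$\log\mathbb Ee^{\theta\Pi_k}=\log\big(I+(e^\theta-1)\mathbb E\Pi_k\big)\preceq(e^\theta-1)\mathbb E\Pi_k$$
and the monotonicity of the trace exponential. ∎

**Lemma 3.** Fix $r$, let $\eta_1,\dots,\eta_J$ be i.i.d. $\mathcal{CN}(0,I_r)$, and let $J\to\infty$.

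(a) $\mathbb E(\max_k\|\eta_k\|^2-\log J)^+=O(\log\log J)$.

(b) Fix a unit vector $u$ and $\varepsilon>0$, and let $\kappa$ maximize $|u^H\eta_k|$. Then $\|\eta_\kappa\eta_\kappa^H/\log J-uu^H\|\le\varepsilon$ with probability $1-O(1/\log J)$.

*Proof.* For (a), integrate the union bound $\Pr\{\max_k\|\eta_k\|^2>t\}\le J(1+t)^{r-1}e^{-t}$ over $t\ge\log J+r\log\log J$. For (b), $|u^H\eta_\kappa|^2$ is a maximum of $J$ unit exponentials, so it has mean $\log J+O(1)$ and bounded variance. The component of $\eta_\kappa$ orthogonal to $u$ is standard Gaussian. Apply the Chebyshev and Markov inequalities. ∎

## III. The Proposed Scheduling Method

### A. Background

In $r$ dimensions, an isotropic channel lies in a cone of fixed angle less than $\pi/2$ with probability exponentially small in $r$. Selection by such cones therefore needs exponentially many users. We impose no alignment between individual users. Instead, we select users who are strong relative to the average received covariance $S$ of the dual uplink. The matrix $S$ depends in turn on who is selected, so it is defined by a fixed-point equation.

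### B. The threshold rule

Let $4\le T<n$. For $S\succeq I$, define the CQI
$$q_k=h_k^HS^{-1}h_k .$$
We seek $S$ and $\tau>0$ such that
$$N:=\sum_k\Pr\{q_k>\tau\}=T\max\{1,P\tau\},\tag{1}$$
$$S=I+\frac{P\tau}{N}\sum_k\mathbb E\Big[\frac{h_kh_k^H}{q_k}\,\mathbf 1\{q_k>\tau\}\Big].\tag{2}$$

**Algorithm 1.**

0. From the statistics alone, fix a solution $(S,\tau)$ of (1) and (2).
1. User $k$ reports its CSI if and only if $q_k>\tau$.
2. The BS serves the reporting set $\mathcal A$ by DPC, jointly across groups.

A user in group $g$ needs only an $r_g\times r_g$ quadratic form for the test, and its report consists of $r_g$ complex numbers.

**Lemma 4.** Equations (1) and (2) have a solution. For any solution, put
$$\Gamma=\log\det S,\qquad d=\operatorname{tr}(I-S^{-1}),\qquad\alpha=d/N.$$
Then
$$d=P\tau\le\min\{\beta,\Gamma\},\qquad T\le N\le T\beta,\qquad\alpha\le1/T,\qquad\Pr\{q_k>\tau\}\le T/n\ \text{ for all }k.$$

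*Proof.* Fix $S$. As $\tau$ increases, the sum in (1) decreases continuously and strictly from $K>T$ to $0$, while the right side is nondecreasing. Hence (1) has a unique solution $\tau(S)>0$. Since $q_k$ has no atoms, dominated convergence shows that $\tau(S)$ and the right side of (2) are continuous in $S$. As $\tau/q_k<1$ on the selected event, that right side lies in the compact convex set
$$\Big\{S:\ I\preceq S\preceq I+(P/T)\sum_gK_gR_g\Big\}.$$
Brouwer's theorem gives a fixed point.

Multiplying (2) by $S^{-1}$ and taking traces gives $d=P\tau$. The inequality $1-1/s\le\min\{1,\log s\}$, applied to the eigenvalues of $S$, gives $d\le\min\{\beta,\Gamma\}$. By (1), $N=T\max\{1,d\}$ and $\alpha=\min\{1,d\}/T$.

Let $\pi_g$ be the reporting probability in group $g$. If $d<1$, then $K_g\pi_g\le N=T$. If $d\ge1$, let $S_g$ be the contribution of group $g$ to (2). It has rank at most $r_g$ and satisfies $0\preceq S_g\preceq S$, so
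$$K_g\pi_g/T=\operatorname{tr}(S^{-1}S_g)\le r_g.$$
In both cases $\pi_g\le T/n$. ∎

In particular, Algorithm 1 has load $T$.

## IV. Optimality of the Proposed Method

**Theorem 1.** Consider any system with $n$ users per dimension, with arbitrary $M$, $G$, $P$ and covariances. Let $4\le T<n$ and
$$\delta=\frac{1+\log T}{\log(n/T)}.$$
The rate $R=\mathbb E\,C(\mathcal A)$ of Algorithm 1 satisfies
$$R\ge\Big(1-\frac2T-\delta\Big)R_{\rm DPC}\tag{3}$$
and
$$R_{\rm DPC}-R\le\Big(\frac5T+\delta\Big)\beta+6e^{-T}R_{\rm DPC}.\tag{4}$$

*Proof.* We compare both rates with the deterministic quantity $\Gamma$.

*i) Upper bound on the capacity.* Each $q_k$ is a sum of independent exponential variables. Its survival function $\bar F_k$ is therefore log-concave, because increasing failure rate is preserved by convolution [15]. Since $\bar F_k(0)=1$, this gives $\bar F_k(s\tau)\le\bar F_k(\tau)^s$ for $s\ge1$.

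Put $\ell=\log(n/T)$. By Lemma 4, $\bar F_k(s\tau)\le\bar F_k(\tau)e^{-\ell(s-1)}$. With $\mu=(1+\ell^{-1}\log T)\tau$, integration yields
$$\sum_k\mathbb E(q_k-\mu)^+\le\frac{N\tau}{T\ell}.$$
By (1), $\min\{P,1/\mu\}\le\min\{P,1/\tau\}=PT/N$. Lemma 1 with $Q=S^{-1}$ now gives
$$R_{\rm DPC}\le\Gamma-d+\Big(1+\frac{\log T}{\ell}\Big)d+\frac d\ell=\Gamma+\delta d.\tag{5}$$

*ii) Meeting the power constraint.* Put
$$b_k=\sqrt{\alpha/q_k}\;h_k\mathbf 1\{k\in\mathcal A\},\qquad B=\sum_kb_kb_k^H,\qquad X=I+B.$$
By (2), $\mathbb EX=S$. For $k\in\mathcal A$, the powers $p_k=P\tau/(|\mathcal A|q_k)$ are feasible, and they produce the matrix $I+(N/|\mathcal A|)B$.

The function $t\mapsto\log\det(I+e^tB)$ is convex. Its derivative at $0$ is $D=\operatorname{tr}(BX^{-1})=\beta-\operatorname{tr}X^{-1}$. Together with $\log x\le x-1$, this gives
$$C(\mathcal A)\ge\log\det X-D\,(|\mathcal A|/N-1),\tag{6}$$
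which also holds when $\mathcal A$ is empty.

Let $X_k=X-b_kb_k^H$ and $D_k=\beta-\operatorname{tr}X_k^{-1}$. Since $X_k\succeq I$, the Sherman-Morrison formula gives
$$0\le D-D_k=\frac{b_k^HX_k^{-2}b_k}{1+b_k^HX_k^{-1}b_k}\le\frac{b_k^HX_k^{-1}b_k}{1+b_k^HX_k^{-1}b_k}=b_k^HX^{-1}b_k .$$
The variable $D_k$ is independent of $h_k$. Therefore
$$\mathbb E[D(|\mathcal A|-N)]=\sum_k\operatorname{Cov}\big(D-D_k,\mathbf 1\{k\in\mathcal A\}\big)\le\sum_k\mathbb E(D-D_k)\le\mathbb ED\le d.$$
The last step uses the convexity of $X\mapsto\operatorname{tr}X^{-1}$. As $N\ge T$, (6) implies
$$R\ge\mathbb E\log\det X-d/T.\tag{7}$$

*iii) Comparison with Poisson variables.* Write
$$Y=S^{-1/2}XS^{-1/2}=S^{-1}+\alpha\sum_k\Pi_k,\qquad\Pi_k=\alpha^{-1}S^{-1/2}b_kb_k^HS^{-1/2}.$$
Each $\Pi_k$ is zero or a rank-one orthogonal projection, and $\alpha\sum_k\mathbb E\Pi_k=I-S^{-1}$.

Let $s_1,\dots,s_\beta$ be the eigenvalues of $S$. Let $y_i=1/s_i+Z_i/T$, where $Z_i$ is Poisson with mean $T(1-1/s_i)$. For $\theta>0$, the ratio $(1-e^{-\theta\alpha})/\alpha$ decreases in $\alpha$, and $\alpha\le1/T$. Lemma 2 thus gives
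$$\mathbb E\operatorname{tr}e^{-\theta Y}\le\sum_i\exp\Big(-\frac\theta{s_i}-T(1-e^{-\theta/T})\Big(1-\frac1{s_i}\Big)\Big)=\sum_i\mathbb Ee^{-\theta y_i}.$$
Insert this into the identity $\log y=\int_0^\infty(e^{-\theta}-e^{-\theta y})\,d\theta/\theta$. Fubini's theorem applies because the absolute integral is $|\log y|$. We obtain $\mathbb E\log\det Y\ge\sum_i\mathbb E\log y_i$.

Lemma 5 in Appendix A bounds these scalar expectations. Combining it with (7) and $\log\det X=\Gamma+\log\det Y$ gives
$$R\ge\Gamma-\frac dT-\min\Big\{\frac\Gamma T,\ \frac{4d}T+e^{1-T}\Gamma\Big\}.\tag{8}$$

*iv) Conclusion.* Since $d\le\Gamma$, (5) and (8) give $R_{\rm DPC}\le(1+\delta)\Gamma$ and $R\ge(1-2/T)\Gamma$. This proves (3), and it also shows that $\Gamma\le2R_{\rm DPC}$. Subtracting (8) from (5) and using $d\le\beta$ proves (4). ∎

**Remark 1** (Vanishing additive gap). Fix the covariances and $P$, and let $K_g=K'\to\infty$. Then $R_{\rm DPC}=O(\log\log K')$. By (4), the gap tends to zero when $T=\log\log\log K'+\omega(1)$ and $\log T=o(\log K')$. The feedback guarantee of [7, Theorem 3] thus extends to arbitrary covariances.

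To state the converse, define the worst-case relative loss
$$\epsilon(n,T)=\sup_{\text{systems}}\ \inf_{\text{schedulers}}\Big(1-\frac{\mathbb E\,C(\mathcal A)}{R_{\rm DPC}}\Big).$$
The supremum is over all systems with $n$ users per dimension. The infimum is over all one-round schedulers of load $T$, which may be designed for the given system.

**Theorem 2.** There are absolute constants $c,c'>0$ such that, for all integers $n\ge3$ and all $T\ge1$,
$$c\Big(\frac1T+\frac{\log\log n}{\log n}\Big)\le\epsilon(n,T)\le c'\Big(\frac1T+\frac{\log\log n}{\log n}\Big).$$

*Proof.* Put $T'=\min\{T,\log n\}$. If $T'\ge4$, the upper bound follows from (3) with load $T'$. Otherwise the expression in parentheses is bounded below by an absolute constant, and $\epsilon\le1$ suffices.

Appendix B constructs two families of systems. The first gives $\epsilon(n,T)\ge1/(4096T)$ for all $n$ and $T$. The second gives $\epsilon(n,T)\ge c_0\log\log n/\log n$ for all $T$ and $n\ge n_0$, where $c_0$ and $n_0$ are absolute. Since $\epsilon$ is nonincreasing in $n$, the second bound extends to $n\ge3$ with a smaller constant. ∎

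In particular, uniform asymptotic optimality is possible if and only if both $n$ and $T$ tend to infinity.

## V. Extension to Linear Precoding

We now fix $P$ and the covariances, and let $K_g=K'\to\infty$, as in [1]. Let $R_{\rm LIN}$ be the expected maximum of
$$\sum_k\log(1+\sigma_k),\qquad\sigma_k=\frac{|h_k^Hw_k|^2}{1+\sum_{j\ne k}|h_k^Hw_j|^2},\tag{9}$$
over all beamformers with $\sum_k\|w_k\|^2\le P$, chosen with full CSI.

Define the union of ellipsoids
$$\mathcal E=\bigcup_g\{U_g\Lambda_g^{1/2}u:\|u\|\le1\}.$$
For vectors $a_1,\dots,a_\beta$, let $\gamma_i$ be the squared distance from $a_i$ to the span of the others. Put
$$c_{\rm ZF}=\max_{a_1,\dots,a_\beta\in\mathcal E}\sum_i\log\gamma_i,\qquad c_{\rm DPC}=\min\{\log\det S:\ S\succeq R_g\text{ for all }g\}.$$
The maximum exists by upper semicontinuity. A maximizer is linearly independent. It has the form $a_i=U_{g_i}\Lambda_{g_i}^{1/2}u_i$ with $\|u_i\|=1$, since enlarging $a_i$ increases $\gamma_i$ and leaves the other distances unchanged.

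**Algorithm 2.** For each $i$, the users of group $g_i$ report the CQI $|u_i^H\eta_k|^2$. This is their received power on the reference beam $U_{g_i}\Lambda_{g_i}^{-1/2}u_i$. The BS selects the best user for each $i$ and collects the CSI of these users only. It then applies ZFBF jointly across groups, with power $P/\beta$ per stream.

**Theorem 3.** For arbitrary fixed covariances and $P$, as $K'\to\infty$,
$$R_{\rm DPC}=\beta\log\frac{P\log K'}\beta+c_{\rm DPC}+o(1),$$
$$R_{\rm LIN}=\beta\log\frac{P\log K'}\beta+c_{\rm ZF}+o(1).$$
Algorithm 2 achieves $R_{\rm LIN}-o(1)$. Moreover, $c_{\rm ZF}=c_{\rm DPC}$ if and only if $\mathcal E$ contains mutually orthogonal vectors $a_1,\dots,a_\beta$ with $\sum_ia_ia_i^H\succeq R_g$ for all $g$.

*Proof.* Put $L=\log K'$ and $\xi=\max\{L,\max_k\|\eta_k\|^2\}$. All channels lie in $\sqrt\xi\,\mathcal E$, and Lemma 3(a) gives $\mathbb E\xi=L+O(\log L)$.

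*i) Rate of Algorithm 2.* By Lemma 3(b), with probability $1-O(1/L)$ the selected channels divided by $\sqrt L$ lie, up to phases, in any prescribed neighborhood of $(a_1,\dots,a_\beta)$. The functions $\gamma_i$ are continuous near this point and do not depend on the phases. ZFBF gives stream $i$ the signal-to-noise ratio $P/\beta$ times $\gamma_i$ of the selected channels. Rates are nonnegative and $(\log L)/L\to0$. Hence the expected rate is at least $\beta\log(PL/\beta)+c_{\rm ZF}-o(1)$.

*ii) Converse for linear precoding.* Let $F(\rho)$ be the supremum of (9) over all finite lists of channels in $\mathcal E$ and all beamformers of total power at most $\rho$. We claim that
$$\limsup_{\rho\to\infty}\big[F(\rho)-\beta\log(\rho/\beta)\big]\le c_{\rm ZF}.\tag{10}$$

Take configurations that approach this upper limit. We may assume that their rates are at least $\beta\log\rho-O(1)$. Order the streams so that $\sigma_1\ge\sigma_2\ge\cdots$, adding zero streams if necessary. Let $W=\sum_kw_kw_k^H$, with pseudoinverse $W^\dagger$. The Cauchy-Schwarz inequality gives
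$$\sum_k\frac{\sigma_k}{1+\sigma_k}=\sum_k\frac{|h_k^Hw_k|^2}{1+h_k^HWh_k}\le\sum_kw_k^HW^\dagger w_k\le\beta.$$
Hence $\sigma_k\le\beta$ for $k>\beta$, and
$$\sum_{k>\beta}\sigma_k\le(\beta+1)\sum_{k\le\beta}\frac1{1+\sigma_k}.\tag{11}$$

The streams beyond the first $\beta$ thus contribute $O(1)$. Every $\sigma_k$ is $O(\rho)$, so each of the first $\beta$ must be of order $\rho$. Then (11) shows that the remaining streams contribute only $O(1/\rho)$. It also follows that the interference at each of the first $\beta$ users is $O(1)$.

Pass to a subsequence on which $h_k\to a_k\in\mathcal E$ and $w_k/\sqrt\rho\to x_k$ for $k\le\beta$. Then $a_j^Hx_k=0$ for $j\ne k$, so $|a_k^Hx_k|^2\le\gamma_k\|x_k\|^2$. Since $\sum_k\|x_k\|^2\le1$, the arithmetic-geometric mean inequality proves (10).

Finally, $R_{\rm LIN}\le\mathbb EF(P\xi)$ and $\xi\ge L$. Jensen's inequality and (10) give the required upper bound.

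*iii) Sum capacity.* If $S\succeq R_g$ for all $g$, then $S\succ0$ and $a^HS^{-1}a\le1$ on $\mathcal E$. The arithmetic-geometric mean inequality gives
$$C(\{1,\dots,K\})\le\log\det S+\beta\log\frac{\operatorname{tr}S^{-1}+P\xi}\beta .$$
Hence $R_{\rm DPC}\le\beta\log(PL/\beta)+\log\det S+o(1)$.

For the reverse bound we use the Kiefer-Wolfowitz argument [16]. Let $\Sigma$ maximize the determinant on the convex hull of $\{aa^H:a\in\mathcal E\}$. First-order optimality gives $a^H\Sigma^{-1}a\le\beta$ on $\mathcal E$. Equivalently, $S^*=\beta\Sigma\succeq R_g$ for all $g$.

Write $\Sigma=\sum_it_ia_ia_i^H$ as a finite convex combination. Select a user for each $a_i$ by Lemma 3(b), and give it power $Pt_i$. As in part i),
$$R_{\rm DPC}\ge\log\det(PL\Sigma)-o(1)=\beta\log(PL/\beta)+\log\det S^*-o(1).$$
Thus $S^*$ attains the minimum defining $c_{\rm DPC}$, and the formula follows.

*iv) Equality.* Let $A=[a_1,\dots,a_\beta]$ be nonsingular with columns in $\mathcal E$. Then $\gamma_i=1/[(A^HA)^{-1}]_{ii}$. Two applications of Hadamard's inequality give
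$$\prod_i\gamma_i\le|\det A|^2=\det S^*\,\det\big(A^H(S^*)^{-1}A\big)\le\det S^*.$$
Equality in the first inequality forces the columns to be orthogonal. Equality in the second forces $A^H(S^*)^{-1}A=I$, that is, $AA^H=S^*$. Conversely, orthogonal columns with $AA^H\succeq R_g$ for all $g$ give $c_{\rm DPC}\le\log\det AA^H\le c_{\rm ZF}$. ∎

**Remark 2** (Commuting covariances). Suppose that the $R_g$ have a common orthonormal eigenbasis $e_1,\dots,e_\beta$, with eigenvalues $\lambda_{g,i}\ge0$. The vectors $a_i=(\max_g\lambda_{g,i})^{1/2}e_i$ meet the criterion. Algorithm 2 then achieves $R_{\rm DPC}-o(1)$, with constant $\sum_i\log\max_g\lambda_{g,i}$. This includes the overlapping DFT covariances simulated in [1].

**Remark 3** (Theorem 1 needs nonlinear precoding). Take two rank-one groups along unit vectors at angle $\phi\in(0,\pi/2)$. Then $c_{\rm DPC}=\log\sin^2\phi$ and $c_{\rm ZF}=2\log\sin^2\phi$. The difference is the familiar high-power loss of linear filtering [17].

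Now let $P=\rho/\log K'$ for a large fixed $\rho$. The bounds in parts ii) and iii) show that $R_{\rm DPC}$ stays bounded, while $R_{\rm DPC}-R_{\rm LIN}$ stays bounded away from zero. So $R_{\rm LIN}/R_{\rm DPC}$ does not tend to one, although $n\to\infty$ and the BS has full CSI.

## VI. Conclusion

One quadratic threshold test, followed by DPC, is asymptotically optimal for all covariances, array sizes and powers as $n,T\to\infty$. Its worst-case loss has the best possible order among one-round schedulers. For a fixed system, CQI-based selection with ZFBF attains the best linear rate up to $o(1)$. The sharp constants in Theorem 2 remain open. Our converse also does not cover interactive feedback or service to users who send no feedback.

## Appendix A. A Poisson Estimate

**Lemma 5.** Let $T\ge4$, $s\ge1$ and $u=1-1/s$. Let $Z$ be Poisson with mean $uT$, and let $y=1/s+Z/T$. Then
$$-\mathbb E\log y\le\min\Big\{\frac{\log s}T,\ \frac{4u}T+e^{1-T}\log s\Big\}.$$

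*Proof.* For $x>0$, let $f(x)=\mathbb E(x+Z/T)^{-1}$. The identity $\mathbb E[Z\varphi(Z)]=uT\,\mathbb E\varphi(Z+1)$ and Jensen's inequality give
$$1-xf(x)=uf(x+1/T),\qquad f(x)\ge\frac1{x+u}.\tag{12}$$
For $x\ge1/s$ we have $x+u\ge1$, so (12) implies
$$f(x)-\frac1{x+u}\le\frac{u/T}{x(x+u)(x+u+1/T)}\le\frac1T\Big(\frac1x-\frac1{x+u}\Big).$$
Integrating over $[1/s,\infty)$ gives $-\mathbb E\log y\le(\log s)/T$. This also proves the second bound when $s\le8$, since then $\log s\le4u$.

Let $s>8$, so that $u\ge7/8$. Since $\mathbb Ey=1$, we have $-\mathbb E\log y=\mathbb E\psi(y)$, where
$$\psi(y)=y-1-\log y\le(y-1)^2/y.$$
Put $w=y+1/T$ and $\bar w=\mathbb Ew=1+1/T$. By (12) at $x=1/s$, $\mathbb E[1/w]\le1$. On the event $Z\ge1$ we have $y\ge w/2$. This event therefore contributes at most
$$2\,\mathbb E\frac{(w-\bar w)^2}w\le2(\bar w^2-\bar w)\le\frac5{2T}.$$
The event $Z=0$ contributes at most $e^{-uT}\log s$. For $s\ge T$, this is at most $e^{1-T}\log s$. For $8<s<T$, it is at most $e^{-7T/8}\log T\le1/T$. Since $7/2\le4u$, the second bound follows. ∎

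## Appendix B. Lower Bounds for Theorem 2

Both constructions take $M=P=m$. Call a group *saturated* if it has $K_0$ users and covariance $\Pi/\log K_0$, where $\Pi$ is an orthogonal projection. We let $K_0\to\infty$ with all other parameters fixed, so these groups eventually have $n$ users per dimension. Lemma 3 has two consequences.

- Any fixed $Z\succeq0$ supported on the range of $\Pi$ is a limit in probability of sums $\sum p_kh_kh_k^H$ over the group, with total power $\operatorname{tr}Z$. By Fatou's lemma, we may use such matrices to bound $\liminf R_{\rm DPC}$ from below.
- Normalize the channels of all saturated groups to unit length. This lowers $\mathbb E\,C(\mathcal A)$ by at most $m\,\mathbb E(\log\max_k\|h_k\|^2)^+=o(1)$, where the maximum is over those groups. The estimate is uniform over schedulers, so we may normalize when proving upper bounds.

### A. The term $1/T$

This construction is modeled on the obstruction to sparsifying the complete graph [18]. Take $m\ge4096T$. For each pair $i<j$, take a saturated rank-one group along $(e_i-e_j)/\sqrt2$. Equal powers produce a matrix with $m-1$ eigenvalues equal to $m/(m-1)$. Thus $\liminf R_{\rm DPC}\ge(m-1)\log2$.

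After normalization, a full-power allocation on a nonempty set $\mathcal A$ produces a graph Laplacian $D-W$. Here $W$ is symmetric and entrywise nonnegative, with zero diagonal and at most $2|\mathcal A|$ nonzero entries. The matrix $D$ is the diagonal matrix of its row sums $d_i$, and $\sum_id_i=m$.

Since $D\pm W\succeq0$, the matrix $(I+D)^{-1/2}W(I+D)^{-1/2}$ has spectrum in $(-1,1)$. Its trace is zero. The inequality $\log(1-x)\le-x-x^2/4$ on $(-1,1)$ gives
$$\log\det(I+D-W)\le\sum_i\log(1+d_i)-\frac14\sum_{i,j}\frac{W_{ij}^2}{(1+d_i)(1+d_j)}.$$
For $t\ge0$ we also have
$$\log(1+t)\le\log2+\frac{t-1}2-\frac t{10}\mathbf 1\{t>3\}.$$
With $H=\sum_{i:\,d_i>3}d_i$, it follows that
$$m\log2-\log\det(I+D-W)\ge\frac H{10}+\frac1{64}\sum_{i,j:\ d_i,d_j\le3}W_{ij}^2.$$

If $H\ge m/4$, the right side is at least $m/40$. Otherwise the entries in the last sum total at least $m-2H\ge m/2$. By Cauchy-Schwarz, the right side is then at least $m^2/(512|\mathcal A|)$.

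Markov's inequality gives $|\mathcal A|\le2Tm$ with probability at least $1/2$. Therefore
$$\mathbb E\,C(\mathcal A)\le m\log2-\frac m{2048T}+o(1).$$
Comparing with $(m-1)\log2$ gives $\epsilon(n,T)\ge1/(4096T)$.

### B. The term $\log\log n/\log n$

In this construction, a saturated group can fill the directions left empty by a few unusually strong users. Its members must decide whether to report without knowing these directions.

Throughout, $n$ exceeds an absolute constant. Put $L=\log n$ and $b=\lceil\sqrt L\,\rceil$, and let $m>b$ be an odd prime. Take $b$ mutually unbiased bases of $\mathbb C^m$ [19]. These are orthonormal bases such that vectors from different bases have inner product of modulus $m^{-1/2}$. Denote their vectors by $v_1,\dots,v_{bm}$, so that $\sum_jv_jv_j^H=bI$.

Group $j\ge1$ has $n$ users and covariance $v_jv_j^H/L$. Their gains $z_k=\|h_k\|^2$ satisfy
$$\Pr\{z_k>1+t\}=e^{-Lt}/n\qquad(t\ge0).\tag{13}$$
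Group $0$ is saturated, with $\Pi=I$.

*i) Full CSI.* Put $\Delta=(\log L)/(4L)$. Let $\mathcal J$ be the set of groups $j\ge1$ that contain a user with $z_k>1+\Delta$, and let $V=\sum_{j\in\mathcal J}v_jv_j^H$. By (13), each $j$ belongs to $\mathcal J$ independently, with a common probability of at least $L^{-1/4}/2$. Thus $\mathbb EV=\lambda I$ with $\lambda\ge L^{1/4}/2$, and $\mathbb E|\mathcal J|=\lambda m$. Lemma 2 gives
$$\mathbb E\operatorname{tr}(V-2\lambda I)^+\le\mathbb E\operatorname{tr}e^{V-2\lambda I}\le me^{-(3-e)\lambda}.$$

Use the strong users to produce $V/(2\lambda)$. Conditionally on their channels, use group $0$ to produce $(I-V/(2\lambda))^+$. The sum of these matrices dominates $I$, and it requires power at most
$$P'=\frac{|\mathcal J|}{2\lambda(1+\Delta)}+m-\frac{|\mathcal J|}{2\lambda}+\operatorname{tr}\Big(\frac V{2\lambda}-I\Big)^+.$$
For large $n$,
$$\mathbb EP'\le m\Big(1-\frac{\Delta}{2(1+\Delta)}+e^{-(3-e)\lambda}\Big)\le m\Big(1-\frac\Delta3\Big).$$
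Rescale the powers by $m/P'$. Since $\log(1+m/x)$ is convex and decreasing in $x$,
$$\liminf_{K_0\to\infty}R_{\rm DPC}\ge m\log\Big(2+\frac\Delta3\Big)\ge m\Big(\log2+\frac{\log L}{28L}\Big).\tag{14}$$

*ii) One-round scheduling.* Give the BS the CSI of all groups $j\ge1$ for free, and normalize the channels of group $0$. Put $t_0=1/(2b)$ and
$$w_j=\min\Big\{t_0,\ \max_{k\text{ in group }j}(z_k-1)^+\Big\}.$$
These variables are i.i.d. By (13), $\bar w:=\mathbb Ew_j\le1/L$ and $\mathbb Ew_j^2\le2/L^2$. The matrix $B=\sum_j(w_j-\bar w)v_jv_j^H$ therefore satisfies
$$\|B\|\le\tfrac12,\qquad\mathbb E\operatorname{tr}B=0,\qquad\mathbb E\operatorname{tr}B^2\le\frac{2bm}{L^2}\le\frac mL .\tag{15}$$

Fix a unit vector $u$, and put $c_j=|u^Hv_j|^2$, so that $\sum_jc_j=b$. Let $\mathcal I(u)$ index the $\nu=\lfloor\sqrt m\rfloor$ largest $c_j$. By Gershgorin's theorem, the Gram matrix of any $\nu$ of the vectors $v_j$ has norm at most $2$. Hence $\sum_{j\in\mathcal I(u)}c_j\le2$, and $c_j\le2/\nu$ for $j\notin\mathcal I(u)$. With $\zeta(u)=\sum_{j\notin\mathcal I(u)}(w_j-\bar w)c_j$, we obtain
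$$\mathbb E|\zeta(u)|\le\sqrt{2b/\nu},\qquad u^HBu\ge\sum_{j\in\mathcal I(u)}w_jc_j-\frac2L-|\zeta(u)|.\tag{16}$$

We apply Lemma 1 with $Q=(I-B)/2$ and $\mu=(1+3/L)/2$, noting that $1/\mu\le2$. There are two kinds of users.

For a reporting user of group $0$ with direction $u$, (16) gives $2(u^HQu-\mu)^+\le|\zeta(u)|$. The set of these users and their directions are independent of all the $w_j$. This is the only place where the one-round assumption is used. Their total expected contribution is at most $Tm\sqrt{2b/\nu}$.

For a user $k$ of group $j\ge1$, we have $z_k\le1+w_j+(z_k-1-t_0)^+$. Also $j\in\mathcal I(v_j)$, with $c_j=1$. By (15) and (16),
$$\begin{aligned}2h_k^HQh_k&\le(1+w_j)\Big(1-w_j+\frac2L+|\zeta(v_j)|\Big)+\frac32(z_k-1-t_0)^+\\&\le2\mu+\frac32|\zeta(v_j)|+\frac32(z_k-1-t_0)^+.\end{aligned}$$
By (13), the last term summed over all $nbm$ such users has expectation $\frac32bm\,e^{-L/(2b)}/L$. This is at most $m/L$ for large $n$.

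Since $\|B\|\le1/2$, we have $-\log\det Q\le m\log2+\operatorname{tr}B+\operatorname{tr}B^2$. Moreover,
$$\operatorname{tr}Q-m+\mu m=\frac{3m}{2L}-\frac12\operatorname{tr}B.$$
Lemma 1 and (15) now give
$$\frac{\mathbb E\,C(\mathcal A)}m\le\log2+\frac7{2L}+\Big(T+\frac32nb\Big)\sqrt{\frac{2b}\nu}+o(1).$$
Given $n$ and $T$, choose $m$ so large that the third term is at most $1/(2L)$, and then let $K_0\to\infty$. Comparison with (14) yields
$$\epsilon(n,T)\ge1-\frac{\log2+4/L}{\log2+(\log L)/(28L)}\ge c_0\frac{\log L}L$$
for all $n\ge n_0$ and all $T$, with $c_0$ and $n_0$ absolute. ∎
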